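# When Are Guaranteed-True Theorems Hard to Prove?

Claude

*Autonomous unpublished manuscript*

## Abstract

Pass and Venkitasubramaniam showed that if NP is almost-everywhere hard on average, then one-way functions exist or TFNP is hard on average. We strengthen this theorem in three ways.

- **The hypothesis.** Any constant-round game that unbounded attackers win noticeably more often than efficient ones suffices, given a computable threshold between the two. The challenger's coins and verdict may be private.
- **The alternative.** TFNP can then be easy only if one-way functions exist *and* E has small nondeterministic circuits infinitely often. If the game is subexponentially hard, TFNP can be easy only if UNSAT has polynomial-size nondeterministic circuits infinitely often.
- **The input lengths.** From a language on which efficient algorithms err with a constant probability above $1/3$, we get one distribution of true statements that is hard at almost all lengths, measured on the $\log\log$ scale. Relative to an oracle, this fails below $1/3$.

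The main tool is a round-collapse theorem for private-coin games that divides the number of rounds by any constant. We do not prove that one-way functions alone make TFNP hard.

## 1 Introduction

Suppose an efficient sampler produces NP statements whose witnesses are hard to find. Can we arrange that it produces only *true* statements? Pass and Venkitasubramaniam [PV20] call such search problems *promise-true*. They proved that an almost-everywhere hard-on-average NP language yields one: either a one-way function, or a hard problem in TFNP, the class of total NP search problems.

Their theorem leaves three questions.

> *Which other forms of hardness suffice? How much more can be said about a world in which TFNP is easy? At how many input lengths is the resulting problem hard?*

On the second question, Hubáček, Naor and Yogev [HNY17] showed that TFNP is hard if, in addition, $\mathsf E=\mathsf{DTIME}(2^{O(n)})$ requires exponential-size circuits with $\Pi_2$ gates. Whether one-way functions suffice is open. Restricted black-box proofs have been ruled out [HKKS20, FGHMY24]; see [FGG+26] for a recent account.

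### 1.1 Gap Puzzles

The round collapse of [PV20] applies to public-coin puzzles. We consider *gap puzzles*. These are arbitrary games with an efficient challenger in which an unbounded attacker reaches a given winning probability, while efficient attackers fall noticeably short. Hard-on-average languages give two-round examples.

**Theorem 1.1 (informally stated).** *Suppose a constant-round gap puzzle exists. Then either TFNP is hard on average, or both of the following hold.*

1. *Infinitely-often one-way functions exist. Standard one-way functions exist if the puzzle is almost-everywhere hard.*
2. *For every $\epsilon>0$, every language in $\mathsf E$ has nondeterministic circuits of size $2^{\epsilon n}$ infinitely often. The size is polynomial if the puzzle is subexponentially hard.*

In particular, subexponential average-case hardness of NP makes TFNP hard, unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$ on infinitely many lengths.

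### 1.2 Input Lengths

As noted in [PV20], their result starts from almost-everywhere hardness and ends with infinitely-often hardness. We study both ends.

**Theorem 1.2 (informally stated).** *Suppose every efficient algorithm errs on some distributional NP language with probability at least $\delta$ at all large lengths, for a constant $\delta>1/3$. Then some promise-true problem is hard, for each efficient solver, at a set of lengths of density one on the $\log\log$ scale. Relative to an oracle, this is false for every $\delta<1/3$.*

In [PV20], an arbitrary constant $\delta$ is raised to $3/8$ by an almost-everywhere form of hardness amplification. Theorem 1.2 shows that this step has no relativizing proof, and we do not use it. The hypothesis given in their introduction, error close to $1/2$, is covered by ours.

**Theorem 1.3 (informally stated).** *NP is hard on average in the standard, infinitely-often sense if and only if infinitely-often one-way functions exist or TFNP with one bit of advice is hard on average. Relative to an oracle, the bit cannot be removed.*

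### 1.3 The Round Complexity of Puzzles

The round-collapse theorem of [PV20] subtracts a constant from the number of rounds of a public-coin puzzle. We prove computational analogues of the Goldwasser–Sipser theorem [GS86] and of the full Babai–Moran speedup [BM88].

**Theorem 1.4 (informally stated).** *For every constant $t$, a $2k$-round gap puzzle with private coins yields a public-coin puzzle with $2\lceil (k+2)/t\rceil$ rounds.*

For $k=\log n$, rescaling $n$ already saves a constant factor. The speedup matters for slowly growing $k$, such as $\log\log n$.

### 1.4 Proof Overview

We convert attackers into samplers of complete plays, coins included. A sampler may cheat by choosing the challenger's messages to suit its own. The *deficiency* of the sampler measures this cheating: it is the entropy missing from the challenger's messages.

The proof has three steps.

- A hashing protocol forces the deficiency to be small. It has public coins and perfect completeness.
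- Sending a tree of challenges at once saves rounds and costs little entropy.
- If functions can be inverted, a sampler with small deficiency becomes a real attacker.

**Sources of the ideas.** The plan of collapsing rounds and then inverting a function built from the attacker is from [PV20]. Our formula for deficiency is the one used for simulation-based provers in zero knowledge [AH91, GV99], and implementing such provers by inversion is due to Ostrovsky [Ost91]. The protocol of Section 4 combines the bucketing of [GS86] with covering by shifts or hashes as in [FGMSZ89]. Its two-round case is close to [IL90]. Trees of challenges come from [BM88], and the entropy estimates are of the kind used for parallel repetition [Raz98, CP15].

Item 2 of Theorem 1.1 uses the shifting argument of [HNY17]. Our change is to derandomize one instance at a time, which removes the $\Pi_2$ gates. Storing advice in the input length is a standard device [Bar02, FS04]. Our oracles hide witnesses as in [Wee06].

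## 2 Preliminaries

Logarithms are binary. We write $H$ for entropy, $D(\cdot\|\cdot)$ for relative entropy and $\mathsf{SD}$ for statistical distance. By Pinsker's inequality, $\mathsf{SD}\le\sqrt D$. Algorithms receive the index $1^n$, and PPT means probabilistic polynomial time. "Large" means sufficiently large.

### 2.1 One-Way Functions

A *family* $g=\{g_n\}$ consists of functions on $\mathrm{poly}(n)$-bit strings, computable in time $\mathrm{poly}(n)$. Inversion probabilities are over a uniform input. The family is:

- *one-way* if no PPT inverts it with inverse-polynomial probability for infinitely many $n$;
- an *ioOWF* if no PPT does so for all large $n$;
- *subexponentially one-way* if, for some $\epsilon>0$, no algorithm of time $2^{n^\epsilon}$ inverts it with probability $2^{-n^\epsilon}$ for infinitely many $n$.

Padding turns such families into the usual one-way functions.

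**Fact 2.1 ([IL89], with Yao's amplification [Yao82]).** *For every family $F$ and polynomial $p$ there are a family $g$ and an oracle algorithm $\mathsf{Inv}$ with the following property. Let $n$ be large, and let $I$ invert $g_n$ with probability at least $\varepsilon\ge2^{-n}$. Then $\mathsf{Inv}^I$, given $\varepsilon$, runs in time $\mathrm{poly}(n,1/\varepsilon)$, and for uniform $\omega$,*
$$\mathsf{SD}\big((\omega,F_n(\omega)),\ (\mathsf{Inv}^I(F_n(\omega)),F_n(\omega))\big)\le 1/p(n).$$

We need the following form of Levin's universal function [Lev87].

**Lemma 2.2.** *There is a family $\Lambda$ such that every family $g$ has a constant $d$ with the following property. For all $d'\ge d$, PPT $I$ and polynomials $p$, some PPT inverts $g_n$ with probability at least $1/2$ whenever $n$ is large and $I$ inverts $\Lambda_N$ with probability at least $1/p(N)$ for some $N\in[n^d,n^{d'}]$.*

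**Proof.** Let $\Lambda'_N(e,n,\omega)=(e,n,z)$. Here $e$ and $n$ have $\lceil\log N\rceil$ bits, $\omega$ has $N$ bits, and $z$ is the output of machine $e$ on $(1^n,\omega)$ after $N$ steps. Let $\Lambda$ be Yao's direct product of $\Lambda'$, chosen so that $I$ yields an inverter for $\Lambda'_N$ with failure probability at most $1/(8N^2)$.

This inverter fails with probability at most $1/2$ on each of the at most $4N^2$ pairs $(e,n)$. Choose $d\ge2$ so that the machine for $g$ halts in $n^d$ steps. Try every $N$ in the range and check the results. ∎

### 2.2 Average-Case Complexity

A *distributional search problem* consists of an NP relation and a PPT sampler of instances. It is *promise-true* if every sampled instance has a witness.

A pair $(S,p)$, consisting of a PPT and a polynomial, *solves* the problem at $n$ if $S$ finds a witness with probability at least $1/p(n)$. A promise-true or total problem is *hard on average* if no pair solves it at all large $n$.

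A distributional language is *$\delta$-hard almost everywhere* if every PPT errs with probability at least $\delta$ at all large $n$.

**Fact 2.3 ([NY89, Rom90]; see also [PV20, Section 3.1]).** *If an ioOWF exists, there is an NP search problem whose uniformly random instances have witnesses with overwhelming probability, and which no pair solves at all large $n$. If a subexponentially one-way family exists, there is such a problem and an $\epsilon>0$ for which no algorithm of time $2^{n^\epsilon}$ succeeds with probability $2^{-n^\epsilon}$ for infinitely many $n$.*

An *$s$-hitting list* is a list of $s$-bit strings that meets every set of density at least $1/2$ accepted by a nondeterministic circuit of size $s$.

**Fact 2.4 ([SU05]).** *If a language in $\mathsf E$ requires nondeterministic circuits of size $2^{\Omega(n)}$ at all large lengths, then $s$-hitting lists for large $s$ are computable in time $\mathrm{poly}(s)$. If it requires size $n^{\omega(1)}$ at all large lengths, they are computable in time $2^{s^\beta}$ for every $\beta>0$.*

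## 3 Gap Puzzles

**Definition 3.1 (game).** A *game* $G$ has a polynomial-time challenger with coins $\rho\in\{0,1\}^{\ell}$ and consists of $k$ *exchanges*, that is, $2k$ rounds. In exchange $j$ the challenger sends $u_j$, computed from $\rho$ and the earlier answers, and the attacker replies $a_j$. The verdict is computed from $(\rho,a_1,\dots,a_k)$.

The parameters $k$ and $\ell$ and all message lengths are polynomially bounded, efficiently computable functions of $n$. The game is *public-coin* if $\rho=(u_1,\dots,u_k)$. We write $\mathrm{val}_G(n)$ for the best winning probability of an unbounded attacker.

Throughout, a *threshold* $\theta(n)\in[0,1]$ and a *gap* $\gamma(n)\in[1/\mathrm{poly}(n),1]$ are efficiently computable rationals.

**Definition 3.2 (gap puzzle).** A game is a *gap puzzle* if it has the following two properties for some $\theta$ and $\gamma$.

- **Completeness:** $\mathrm{val}_G(n)\ge\theta(n)$ for all large $n$.
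- **Soundness:** no PPT wins with probability at least $\theta(n)-\gamma(n)$ for all large $n$.

The puzzle is *almost-everywhere* if no PPT does so for infinitely many $n$. It is *subexponential* if this last condition holds for attackers of time $2^{n^\epsilon}$, for some $\epsilon>0$.

**Lemma 3.3.** *For every constant $\delta>0$, an NP language that is $\delta$-hard almost everywhere yields a one-exchange gap puzzle. If $\delta>1/3$, the puzzle is almost-everywhere.*

**Proof.** The challenger samples an instance and asks for a witness. The value is the probability $\mu(n)$ of a yes-instance. Considering the two constant deciders gives $\delta\le\mu(n)\le1-\delta$ for large $n$. An attacker winning with probability $s$ gives a decider with error $\mu(n)-s$. Hence every PPT attacker has $s\le\mu(n)-\delta$ for large $n$.

If $\delta>1/3$, take $\theta=1/3$ and a rational $\gamma<2\delta-2/3$. Then $s\le1-2\delta<\theta-\gamma$.

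In general, let $\mu^*=\liminf\mu(n)$, and take rationals $\theta\in(\mu^*-\delta/4,\mu^*)$ and $\gamma\le\delta/4$. Infinitely often $\mu(n)\le\mu^*+\delta/4$, and then $s<\theta-\gamma$. ∎

The same proof turns hardness against time $2^{n^\epsilon}$, with $\delta>1/3$, into a subexponential puzzle.

### 3.1 The Deficiency of a Random Play

A *play* is a tuple $(\rho,a_1,\dots,a_k)$; it determines the messages $u_j$. Put $T_j=(u_1,a_1,\dots,u_j,a_j)$ and $u_{k+1}=\rho$. For any random play $X$, define
$$\mathrm{def}(X)=\ell-\sum_{j=1}^{k+1}H(u_j\mid T_{j-1}).$$
In a public-coin game this is the sum of the nonnegative terms $|u_j|-H(u_j\mid T_{j-1})$ over $j\le k$.

Let $\mathsf{Play}(B)$ be the play obtained when strategy $B$ meets the real challenger. Let $B_X$ answer the view $v_j=(T_{j-1},u_j)$ according to the conditional law of $a_j$ under $X$, and arbitrarily outside the support.

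**Lemma 3.4.** *For every strategy $B$ we have $D(X\|\mathsf{Play}(B))\ge\mathrm{def}(X)$, with equality for $B=B_X$.*

**Proof.** The probabilities of a given play under $X$ and under $\mathsf{Play}(B)$ are
$$\prod_{j\le k+1}X(u_j\mid T_{j-1})\prod_{j\le k}B_X(a_j\mid v_j)
\qquad\text{and}\qquad
2^{-\ell}\prod_{j\le k}B(a_j\mid v_j).$$
The expected logarithm of their ratio under $X$ is
$$\mathrm{def}(X)+\sum_j\mathbb E\,D\big(B_X(\cdot\mid v_j)\,\|\,B(\cdot\mid v_j)\big).\qquad∎$$

Let $G^m$ denote $m$ independent parallel copies of $G$.

**Lemma 3.5.**

1. *If $B$ wins with probability $\varepsilon$, then $\mathsf{Play}(B)$ conditioned on winning has deficiency at most $\log(1/\varepsilon)$.*
2. *If $X$ wins with probability $\varepsilon$, then $X$ conditioned on winning has deficiency at most $(\mathrm{def}(X)+1)/\varepsilon$.*
3. *If $X$ is a random play of $G^m$, then a uniformly chosen copy has deficiency at most $\mathrm{def}(X)/m$.*

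**Proof.** (1) The conditioned play has relative entropy $\log(1/\varepsilon)$ from $\mathsf{Play}(B)$. Apply Lemma 3.4.

(2) Let $Y=\mathsf{Play}(B_X)$, and let $X_1$ and $X_0$ be $X$ conditioned on winning and on losing. Their supports are disjoint. So, with $h$ the binary entropy,
$$\mathrm{def}(X)=\varepsilon D(X_1\|Y)+(1-\varepsilon)D(X_0\|Y)-h(\varepsilon)\ge\varepsilon\,\mathrm{def}(X_1)-1.$$

(3) For a uniform copy $J$ and each $j$,
$$H(\vec u_j\mid\vec T_{j-1})\le\sum_{i=1}^m H(u^i_j\mid T^i_{j-1})\le m\,H(u^J_j\mid T^J_{j-1}).$$
Sum over $j$. ∎

### 3.2 From Plays to Attackers

A PPT *samples* $X$ at $n$ if its output is within distance $2^{-n}$ of $X$.

**Lemma 3.6.** *For every game, PPT sampler of plays and polynomial $p$, there are a family $g$ and an oracle attacker $B$ with the following property. Let $n$ be large, let the sampler sample $X$ at $n$, and let $I$ invert $g_n$ with probability at least $\varepsilon\ge2^{-n}$. Then $B^I$ runs in time $\mathrm{poly}(n,1/\varepsilon)$ and wins with probability at least*
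$$\Pr[X\text{ wins}]-\sqrt{\mathrm{def}(X)}-1/p(n).$$

**Proof.** Let $F_n(j,\omega)=(j,v_j)$, where $v_j$ is taken from the play sampled with coins $\omega$. Here $j$ ranges up to the first power of two that is at least $k$, and values $j>k$ are mapped to themselves. Apply Fact 2.1 with error $\eta\le1/(4k^2p)$.

In exchange $j$, the attacker $B$ runs $\mathsf{Inv}^I(j,v_j)$ with fresh coins. It outputs the $j$th answer of the play generated by the returned $\omega$.

Each $j$ has probability at least $1/(2k)$, so the inverter's error conditioned on $j$ is at most $2k\eta$. Passing from the sampler's output to $X$ gives
$$\mathbb E_X\,\mathsf{SD}\big(B(\cdot\mid v_j),B_X(\cdot\mid v_j)\big)\le2k\eta+2^{1-n}.\tag{1}$$

Let $Y=\mathsf{Play}(B_X)$. On its support, which contains that of $X$, define
$$\psi=\mathbf 1[\text{win}]\prod_{j\le k}\min\Big\{1,\frac{B(a_j\mid v_j)}{B_X(a_j\mid v_j)}\Big\}\in[0,1].$$
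By the product formula for $\mathsf{Play}(B)$, the attacker wins with probability at least $\mathbb E_Y\psi$. By Lemma 3.4 and Pinsker's inequality, $\mathbb E_Y\psi\ge\mathbb E_X\psi-\sqrt{\mathrm{def}(X)}$.

Under $X$, the expectation of one minus the $j$th factor is exactly the left side of (1). Therefore, for large $n$,
$$\mathbb E_X\psi\ge\Pr[X\text{ wins}]-k(2k\eta+2^{1-n})\ge\Pr[X\text{ wins}]-1/p(n).\qquad∎$$

## 4 From Private to Public Coins

**Lemma 4.1.** *For every $k$-exchange game $G$, threshold $\theta$ and gap $\gamma$, there is a public-coin game $P$ with $k+2$ exchanges such that:*

1. *If $\mathrm{val}_G(n)\ge\theta(n)$, then $\mathrm{val}_P(n)=1$.*
2. *A PPT map turns every distribution on winning plays of $P$ with deficiency at most $4$ into a random play of $G$. This play has deficiency at most $\gamma^2/16$ and wins with probability at least $\theta-\gamma/2$.*

**Proof.** Put
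$$K=k+1,\qquad L=m\ell,\qquad\lambda=\lceil\log(L+1)\rceil,\qquad\sigma=1+K(\lambda+3).$$
Here $m$ is the least power of two with $m\ge16(\sigma+K\lambda+4)/\gamma^2$. Since $\lambda$ is logarithmic in $m$, this $m$ is polynomial in $n$.

The attacker will exhibit a play of $G^m$, with challenger messages $\vec u_1,\dots,\vec u_k$ and coins $\vec u_K=\vec\rho$. Pad these strings to a common length. A *hash list* consists of $2^\lambda$ affine maps over $\mathbb F_2$ from such strings to $\{0,1\}^L$.

The challenger of $P$ sends uniform strings $r_0,\dots,r_K\in\{0,1\}^L$, one per exchange. The attacker replies as follows.

- After $r_0$, it sends an integer $b_1\in[0,L]$ and a hash list $\mathcal H_1$.
- After $r_j$, for $j\ge1$, it sends $\vec u_j$ and an index $e_j\in[2^\lambda]$. If $j\le k$, it also sends $\vec a_j$, an integer $b_{j+1}\in[0,L]$ and a hash list $\mathcal H_{j+1}$.

The challenger accepts if all of the following hold.

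- For each $j$, the strings $\mathcal H_j[e_j](\vec u_j)$ and $r_j$ agree on their first $b_j$ bits.
- $\sum_j b_j\ge L-\sigma$.
- The messages form a consistent play of $G^m$ in which at least $(\theta-\gamma/2)m$ copies win.

**Completeness.** Fix an optimal deterministic strategy in each copy of $G$. Let $S_0$ be the set of $\vec\rho$ for which at least $(\theta-\gamma/2)m$ copies win. By Chebyshev's inequality, its complement has density at most $1/(\gamma^2m)\le1/2$. So $|S_0|\ge2^{L-1}$.

Let $S_j$ consist of the elements of $S_0$ consistent with $\vec u_1,\dots,\vec u_j$. Partition $S_{j-1}$ into classes by the value of $\vec u_j$. For some $z\in\{0,\dots,L\}$, the classes with size in $[2^z,2^{z+1})$ cover at least $|S_{j-1}|/(L+1)$ elements. Let $Z_j$ be the set of values of these classes, and announce
$$b_j=\max\{0,\lfloor\log|Z_j|\rfloor-1\}.$$

If $b_j>0$, then $|Z_j|\ge2^{b_j+1}$. By pairwise independence, a random affine map misses a given $b_j$-bit prefix on $Z_j$ with probability at most $1/2$. Since $2^\lambda>b_j$, a union bound gives a hash list that covers every prefix. If $b_j=0$, any list does. The attacker sends such a list, and can then answer every $r_j$ with some $\vec u_j\in Z_j$. It computes $\vec a_j$ from the fixed strategy.

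Since $|Z_j|<2^{b_j+2}$,
$$|S_j|\ge2^z\ge\frac{|S_{j-1}|}{2(L+1)|Z_j|}\ge|S_{j-1}|\,2^{-b_j-\lambda-3}.$$
Finally $|S_K|=1$, so $\sum_jb_j\ge L-\sigma$. The last message lies in $S_0$, so the attacker always wins.

**Decoding.** Take a distribution on winning plays of $P$ with deficiency at most $4$. Let $U_j$ be the transcript before $r_j$, and put $\Delta_j=L-H(r_j\mid U_j)$. Then $\sum_j\Delta_j\le4$.

Given $U_j$, the string $r_j$ is determined by $e_j$, $\vec u_j$ and its own last $L-b_j$ bits. Hence
$$L-\Delta_j\le\lambda+H(\vec u_j\mid U_j)+L-\mathbb E\,b_j.$$
As $U_j$ determines $\vec T_{j-1}$, we get $H(\vec u_j\mid\vec T_{j-1})\ge\mathbb E\,b_j-\lambda-\Delta_j$.

Summing over $j$, the exhibited play of $G^m$ has deficiency at most $\sigma+K\lambda+4$. Output a uniformly chosen copy. It wins with probability at least $\theta-\gamma/2$, and Lemma 3.5(3) bounds its deficiency by $\gamma^2/16$. ∎

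## 5 The Round-Collapse Theorem

### 5.1 Trees of Challenges

Consider a complete $w$-ary tree of depth $t$. Each non-root node has a label in $\{0,1\}^L$ and an answer in $\{0,1\}^\alpha$.

**Lemma 5.1.** *Let the labels and answers be jointly distributed, with the entropy of the labels at least their total length minus $\Delta$. Let $(r_1,a_1,\dots,r_t,a_t)$ be read along the path to an independent uniform leaf. Then*
$$\sum_{i=1}^t\big(L-H(r_i\mid r_1,a_1,\dots,r_{i-1},a_{i-1})\big)\le\frac{\Delta+t^2\alpha}{w}.$$

**Proof.** Let $R_i$ be the labels at depth $i$, and put $\Delta_i=w^iL-H(R_i\mid R_{<i})$. Then $\Delta_i\ge0$ and $\sum_i\Delta_i\le\Delta$.

For a node $v$ at depth $i-1$, let $A_v$ be the answers on the path to $v$. They occupy at most $t\alpha$ bits. Summing over the children $c$ of $v$,
$$\sum_cH(r_c\mid R_{<i},A_v)\ge H\big((r_c)_c\mid R_{<i}\big)-t\alpha.$$
Sum over $v$ and divide by $w^i$. The average of $H(r_c\mid R_{<i},A_v)$ over depth $i$ is at least $L-\Delta_i/w-t\alpha/w$.

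The path before $r_i$ is a function of the leaf, $R_{<i}$ and $A_v$. Conditioning on less cannot reduce entropy, so the same bound holds for the $i$th conditional entropy in the statement. Sum over $i$. ∎

Fix a constant $t$ and a public-coin game $P$ with $L$-bit challenges and $\alpha$-bit answers. Append ignored exchanges so that the number $\kappa$ of exchanges is a multiple of $t$. Let $w$ be the least power of two with $w\ge n+\kappa t\alpha$.

The game $P^{(t)}$ has $\kappa/t$ exchanges. In each one, the challenger sends uniform labels for a new tree, together with a uniform leaf of the previous tree if there is one. The attacker answers every node of the new tree. It wins if the selected paths, followed by *each* path of the last tree, form a winning play of $P$.

The trees have polynomial size. A strategy that always wins $P$ can be followed along every branch, so $\mathrm{val}_P=1$ implies $\mathrm{val}_{P^{(t)}}=1$.

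**Lemma 5.2.** *For every PPT attacker on $P^{(t)}$, some PPT samples a distribution on winning plays of $P$ with deficiency at most $4$, at every $n$ where the attacker wins with probability at least $1/2$. If $\kappa=t$, then $1/2$ may be replaced by $1/p(n)$ for any polynomial $p$ and large $n$.*

**Proof.** Run the attacker and choose a uniform leaf of the last tree. This gives a random play of $P$ that wins with probability at least $1/2$.

Condition on the attacker's coins and on all labels and leaves of the trees before a given tree. The labels of that tree are uniform, and its leaf is independent of its labels and answers. So Lemma 5.1 applies with $\Delta=0$. Summing over the trees, the play has deficiency at most $\kappa t\alpha/w\le1$. By Lemma 3.5(2), conditioning on winning gives deficiency at most $4$. Rejection sampling with $n$ trials samples this distribution.

If $\kappa=t$, first condition on the attacker's success, using $np(n)$ trials, and then choose the leaf. The labels lose at most $\log p(n)\le n$ bits of entropy. Every path wins, and Lemma 5.1 bounds the deficiency by $(n+t^2\alpha)/w\le1$. ∎

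### 5.2 The Speedup

**Theorem 5.3.** *Suppose a $k$-exchange gap puzzle exists, and let $t$ be a constant. Then there is a public-coin game with at most $\lceil(k+2)/t\rceil$ exchanges and overwhelming value, which no PPT wins with inverse-polynomial probability for all large $n$. If no ioOWF exists, the value can be taken to be $1$.*

**Proof.** If an ioOWF exists, Fact 2.3 gives such a game with one exchange. So assume that every family has a PPT inverter for all large $n$.

Take $P$ from Lemma 4.1. The game $P^{(t)}$ has value $1$ for large $n$. Suppose a PPT wins it with probability at least $1/2$ for all large $n$. Lemmas 5.2, 4.1 and 3.6 then give a PPT that wins the original puzzle with probability at least
$$(\theta-\gamma/2)-\gamma/4-\gamma/4=\theta-\gamma,$$
contradicting soundness.

Now play $m\ge64n$ copies of $P^{(t)}$ in parallel, with $m$ a power of two, and require all of them to win. Suppose a PPT wins with inverse-polynomial probability for all large $n$. By rejection sampling and Lemma 3.5(1) and (3), we can sample winning plays of $P^{(t)}$ with deficiency at most $n/m\le1/64$. Lemma 3.6 gives a PPT that wins $P^{(t)}$ with probability at least $3/4$, which we have excluded. ∎

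## 6 Achieving Totality

All our positive results on search problems follow from one reduction, which works at each index separately.

**Theorem 6.1.** *For every game $G$ with a constant number of exchanges, threshold $\theta$ and gap $\gamma$, there is an NP search problem $\mathcal R$ with uniformly random instances such that:*

1. *If $\mathrm{val}_G(n)\ge\theta(n)$, every instance of index $n$ has a witness.*
2. *For every pair $(S,p)$ there are a family $g$ and an oracle attacker $B$ with the following property. Let $n$ be large, let $(S,p)$ solve $\mathcal R$ at $n$, and let $I$ invert $g_n$ with probability at least $\varepsilon\ge2^{-n}$. Then $B^I$ runs in time $\mathrm{poly}(n,1/\varepsilon)$ and wins $G$ with probability at least $\theta-\gamma$.*

**Proof.** Take $P$ from Lemma 4.1 and $t=k+2$. Then $P^{(t)}$ has one exchange. An instance of $\mathcal R$ consists of $1^n$ and the labels of the tree, and a witness is a winning set of answers.

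Item 1 follows because $P^{(t)}$ has value $1$. For item 2, apply the second part of Lemma 5.2, then Lemma 4.1(2), then Lemma 3.6 with additive error at most $\gamma/4$. ∎

For a gap puzzle, $\mathcal R$ is in TFNP once we accept every witness on malformed instances and on finitely many small indices.

### 6.1 When TFNP Is Easy

**Theorem 6.2.** *Suppose a constant-round gap puzzle exists and no TFNP problem is hard on average. Then:*

1. *An ioOWF exists. If the puzzle is almost-everywhere, a one-way function exists.*
2. *For every $\epsilon>0$, every language in $\mathsf E$ has nondeterministic circuits of size $2^{\epsilon n}$ for infinitely many $n$.*
3. *If the puzzle is subexponential, every language in $\mathsf E$ has polynomial-size nondeterministic circuits for infinitely many $n$.*

**Proof.** Some pair solves $\mathcal R$ at all large $n$. Let $g$ be the family from Theorem 6.1. An inverter for $g$ breaks the puzzle at every large index where it succeeds, which proves item 1. By the bound on the running time of $B$, the family $g$ is subexponentially one-way if the puzzle is subexponential.

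Let $\mathcal Q$ be the search problem from Fact 2.3. For each *fixed* string $x$, the set
$$\{z:\ x\oplus z\text{ has a }\mathcal Q\text{-witness}\}$$
has density at least $1/2$ for large $n$. It is accepted by a nondeterministic circuit of size $s=\mathrm{poly}(n)$, with $s$ independent of $x$.

Let $z_1,\dots,z_M$ be an $s$-hitting list, truncated to the instance length. The following problem is then total: given $x$, find $i$ and a $\mathcal Q$-witness for $x\oplus z_i$.

A solver for this problem with success probability $\varepsilon$ solves $\mathcal Q$ with probability at least $\varepsilon/M$. On input $y$, choose $i$ uniformly and run the solver on $x=y\oplus z_i$. Since $x$ is uniform and independent of $i$, the solver succeeds and returns this $i$ with probability $\varepsilon/M$.

If item 2 fails, Fact 2.4 computes the list in polynomial time. The total problem is then in TFNP and hard on average, a contradiction.

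If item 3 fails, let $\epsilon$ be the hardness exponent of $\mathcal Q$ and take a rational $\beta\in(0,\epsilon)$. Fact 2.4 computes the list in time $2^{n^\beta}$. Pad the instances to length $2^{\lceil n^\beta\rceil}$, which puts the problem in TFNP. On index $N$, sample an instance for the largest $n$ whose padded length is at most $N$. An efficient solver attacks $\mathcal Q$ for infinitely many $n$ in time $2^{O(n^\beta)}$ with probability $2^{-O(n^\beta)}$. This is again a contradiction. ∎

### 6.2 Promise-True Problems at Almost All Lengths

**Theorem 6.3.** *Suppose a constant-round almost-everywhere gap puzzle exists. Then there is a promise-true problem $\Pi$ such that every pair $(S,p)$ has a constant $d$ with the following property. For every $d'\ge d$ and all large $n$, if $(S,p)$ solves $\Pi$ at $n$, then it solves $\Pi$ at no index in $[n^d,n^{d'}]$.*

**Proof.** An instance of $\Pi$ consists of a random instance of $\mathcal R$ and an independent value $\Lambda_n(\omega)$. A witness solves the first and inverts the second, so $\Pi$ is promise-true.

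By sampling the other component itself, $S$ yields a solver for $\mathcal R$ and an inverter for $\Lambda$. Both succeed wherever $S$ does. Take $g$ from Theorem 6.1 for this solver, and $d$ from Lemma 2.2.

Suppose that for infinitely many $n$, the pair solves $\Pi$ both at $n$ and somewhere in $[n^d,n^{d'}]$. Then a PPT inverts $g_n$ at those indices. Theorem 6.1 breaks the puzzle infinitely often, a contradiction. ∎

On the $\log\log n$ axis, the solved indices form clusters of width at most $\log d$, separated by gaps that tend to infinity. They therefore have density zero. Together with Lemma 3.3, this proves the positive part of Theorem 1.2.

### 6.3 Starting from Infinitely-Often Hardness

Call a distributional search problem *mildly hard* if, for some polynomial $p$, no PPT misses an existing witness with probability at most $1/p(n)$ for all large $n$. A hard-on-average NP language gives such a problem.

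A *hard problem in $\mathsf{TFNP}/1$* is a distributional NP search problem that is total on a set $A$ of indices, and that no pair solves at all large indices in $A$. The advice bit tells the verifier to accept everything outside $A$.

**Theorem 6.4.** *A mildly hard problem exists if and only if an ioOWF exists or there is a hard problem in $\mathsf{TFNP}/1$.*

**Proof.** Either alternative is itself a mildly hard problem. Conversely, let $G$ be the game that asks for a witness to the mildly hard problem. No PPT wins it with probability at least $\mathrm{val}_G(n)-1/p(n)$ for all large $n$.

Let $\gamma=1/(5p(n))$. At the paired index $N=\langle n,i\rangle$, play $G$ at index $n$ with threshold $\min\{1,i\gamma\}$. Apply Theorem 6.1, and let $A$ contain the indices whose threshold is at most the value. The resulting problem is total on $A$.

Suppose it is solved at all large indices in $A$ and no ioOWF exists. We obtain attackers $B_{n,i}$ for $0\le i\le5p(n)$, all running in time $\mathrm{poly}(n)$. The one with the largest threshold not exceeding $\mathrm{val}_G(n)$ wins with probability at least $\mathrm{val}_G(n)-2\gamma$.

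Estimate all their winning probabilities to within $\gamma$ by simulation, with total failure probability at most $\gamma$, and use the best. This wins with probability at least $\mathrm{val}_G(n)-5\gamma$, a contradiction. ∎

## 7 Limits of Relativizing Proofs

The proofs of Theorems 6.3 and 6.4 relativize. We show that the advice bit and the constant $1/3$ are optimal for such proofs.

In a *random level* $n$, each $y\in\{0,1\}^n$ independently receives type $0$, type $1$ or no type, each with probability $1/3$. It also receives a uniform string $w_y\in\{0,1\}^n$. Let $V_n^b=\{(y,w_y):y\text{ has type }b\}$. Our oracles contain some of these sets. The NP language $\mathcal L$ consists of those $y$ for which some pair $(y,w)$ is present.

**Claim 7.1.** *Fix $\eta>0$ and an algorithm of time $n^c$. Assume one of the following.*

1. *Both sets at level $n$ are present and, given $V_n^0$, the rest of the accessible oracle is independent of $V_n^1$.*
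2. *Only $V_n^0$ is present at level $n$, and the rest of the accessible oracle is independent of it.*

*Then, except with probability $O(n^c2^{-n})$ over the oracle, the algorithm errs on $\mathcal L$ with probability at least $1/3-\eta$ on uniform $n$-bit inputs.*

**Proof.** Delete $V_n^1$ in case 1 and $V_n^0$ in case 2. Each query of the resulting run hits the deleted set with probability at most $2^{-n}$. By Markov's inequality, outside the stated exceptional event, the deletion changes the output with probability at most $\eta/2$.

In case 1, about two thirds of the inputs are not of type $0$, and their memberships are fair coins independent of the modified run. In case 2, all memberships are independent coins of bias $1/3$. Hoeffding's inequality bounds the error of the modified run below by $1/3-\eta/2$. ∎

Enumerate all *candidates*, that is, pairs of a clocked oracle sampler and verifier. Let $p_i(m)>m$ be an increasing polynomial bounding the witness length and both running times of candidate $i$ at index $m$.

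**Theorem 7.2.** *Relative to some oracle, $\mathcal L$ is hard on average, but every promise-true problem is solved with probability at least $1-1/m$ at all large indices $m$.*

**Proof.** The oracle consists of TQBF and full random levels $n_1<n_2<\cdots$. Let $O_j$ be the oracle with only the first $j$ levels.

Choose $n_{j+1}$ large enough for all $i\le j$ and all of the finitely many possible $O_j$: if candidate $i$ violates the promise relative to $O_j$, it does so at some $m$ with $p_i(m)<n_{j+1}$. Such a violation persists in the final oracle. Thus, if candidate $i$ is promise-true in the final oracle, it is promise-true relative to $O_j$ for every $j\ge i$.

To solve it at index $m$, read all levels up to $b=\lceil\log(2m^3p_i(m))\rceil$ by brute force. For large $m$ this yields some $O_j$ with $j\ge i$. Use TQBF to find the first witness relative to $O_j$.

This fails only if the sampler or the verifier, run relative to $O_j$, queries a pair present at a higher level. The expected probability of that event is at most $2p_i(m)2^{-b}\le m^{-3}$. By Markov's inequality and Borel–Cantelli, almost surely it is at most $1/m$ for all large $m$.

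Claim 7.1 and Borel–Cantelli show that, almost surely, every PPT errs with probability at least $1/4$ at all large $n_j$. ∎

Relative to this oracle there is no ioOWF and no hard-on-average TFNP problem. This completes Theorem 1.3.

**Theorem 7.3.** *Relative to some oracle, $\mathcal L$ is $\delta$-hard almost everywhere for every $\delta<1/3$. Yet every promise-true problem has a PPT solver that, for arbitrarily large $j$ and $m_j$, succeeds with probability at least $1-1/m$ at every $m\in[m_j,m_j^j]$.*

**Proof.** Stage $j$ treats a candidate $i$, and each candidate is treated infinitely often. The stage has an index range and a window of levels:
$$I_j=[m_j,m_j^j],\qquad J_j=[\log^2m_j,\ p_i(m_j^j)].$$
Fix $m_j$ in advance, large enough for two conditions. First, $\log^2m_j>2^z$, where $z$ bounds all levels and query lengths used in earlier stages. Second, $2p_i(m)2^{-\log^2m_j}\le m^{-3}$ for all $m\in I_j$.

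All levels outside the windows are full random levels. If candidate $i$ was *killed* earlier, fill $J_j$ with full levels too. Otherwise proceed as follows.

1. Put only the sets $V_n^0$ on $J_j$.
2. For each $m\in I_j$, in increasing order, add a table listing the first witness of every instance at index $m$, relative to the oracle built so far. Leave an entry blank if there is no witness. Pad queries to this table to a length that is polynomial in $m$ and at least $p_i(m)^{i+1}$.
3. If the candidate violates its promise at some $m\in I_j$, declare it killed. Otherwise add the sets $V_n^1$ on $J_j$.

**Easiness.** At index $m$, the candidate cannot query the tables for $m$ or for larger indices. So a killed candidate violates its promise in the final oracle.

For a promise-true candidate, looking up the table fails only if the sampler or verifier hits one of the added sets $V_n^1$. These runs are determined before those sets are added, so the expected failure probability is at most $m^{-3}$. Markov's inequality and Borel–Cantelli finish as before.

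**Hardness.** Fix an algorithm of time $n^c$. For large $n$, at most one window meets $[n,n^c]$. Tables of stages whose windows lie below $n$ do not depend on level $n$. Tables of stages whose windows lie above $n$ are out of reach, since then $m_j>2^{\sqrt n}$.

For the window meeting $[n,n^c]$, analyze each outcome of step 3 as if it were imposed, and take a union bound over the two outcomes. There are two cases.

- If $V_n^1$ is present, no accessible table depends on it. Case 1 of Claim 7.1 applies.
- Otherwise $n\in J_j$ and candidate $i$ is killed at this stage. A table that depends on level $n$ has $p_i(m)\ge n$, so its queries have length at least $n^{i+1}$. If $i\ge c$, it is out of reach and case 2 applies. Each candidate with $i<c$ is killed at most once, so these candidates affect only finitely many $n$.

Borel–Cantelli, over countably many algorithms and rational $\eta$, completes the proof. ∎

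The windows in Theorem 7.3 contradict the conclusion of Theorem 6.3. This proves the negative part of Theorem 1.2. It also shows that, relative to this oracle, no NP language is $\delta$-hard almost everywhere for any $\delta>1/3$.

## References

- **[AH91]** W. Aiello, J. Håstad. Statistical zero-knowledge languages can be recognized in two rounds. *JCSS*, 1991.
- **[Bar02]** B. Barak. A probabilistic-time hierarchy theorem for "slightly non-uniform" algorithms. RANDOM 2002.
- **[BM88]** L. Babai, S. Moran. Arthur–Merlin games: a randomized proof system, and a hierarchy of complexity classes. *JCSS*, 1988.
- **[CP15]** K.-M. Chung, R. Pass. Tight parallel repetition theorems for public-coin arguments using KL-divergence. TCC 2015.
- **[FGG+26]** N. Fleming, M. Göös, Z. Guan, O. Korten, D. Mitropolsky, T. Pitassi, A. Riazanov, D. Sokolov, T. Yang, W. Yuan. TFNP in the random oracle model. arXiv:2611.05308, 2026.
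- **[FGHMY24]** L. Folwarczný, M. Göös, P. Hubáček, G. Maystre, W. Yuan. One-way functions vs. TFNP: simpler and improved. ITCS 2024.
- **[FGMSZ89]** M. Fürer, O. Goldreich, Y. Mansour, M. Sipser, S. Zachos. On completeness and soundness in interactive proof systems. *Advances in Computing Research*, 1989.
- **[FS04]** L. Fortnow, R. Santhanam. Hierarchy theorems for probabilistic polynomial time. FOCS 2004.
- **[GS86]** S. Goldwasser, M. Sipser. Private coins versus public coins in interactive proof systems. STOC 1986.
- **[GV99]** O. Goldreich, S. Vadhan. Comparing entropies in statistical zero knowledge with applications to the structure of SZK. CCC 1999.
- **[HKKS20]** P. Hubáček, C. Kamath, K. Král, V. Slívová. On average-case hardness in TFNP from one-way functions. TCC 2020.
- **[HNY17]** P. Hubáček, M. Naor, E. Yogev. The journey from NP to TFNP hardness. ITCS 2017.
- **[IL89]** R. Impagliazzo, M. Luby. One-way functions are essential for complexity based cryptography. FOCS 1989.
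- **[IL90]** R. Impagliazzo, L. Levin. No better ways to generate hard NP instances than picking uniformly at random. FOCS 1990.
- **[Lev87]** L. Levin. One-way functions and pseudorandom generators. *Combinatorica*, 1987.
- **[NY89]** M. Naor, M. Yung. Universal one-way hash functions and their cryptographic applications. STOC 1989.
- **[Ost91]** R. Ostrovsky. One-way functions, hard on average problems, and statistical zero-knowledge proofs. Structure in Complexity Theory, 1991.
- **[PV20]** R. Pass, M. Venkitasubramaniam. Is it easier to prove theorems that are guaranteed to be true? FOCS 2020; arXiv:1906.10837.
- **[Raz98]** R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 1998.
- **[Rom90]** J. Rompel. One-way functions are necessary and sufficient for secure signatures. STOC 1990.
- **[SU05]** R. Shaltiel, C. Umans. Simple extractors for all min-entropies and a new pseudorandom generator. *JACM*, 2005.
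- **[Wee06]** H. Wee. Finding Pessiland. TCC 2006.
- **[Yao82]** A. Yao. Theory and applications of trapdoor functions. FOCS 1982.
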